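% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\def\P{\Bbb P}
\def\C{\Bbb C}
\def\PGL{\text{\rm PGL}}
\def\SL{\text{\rm SL}}
\def\M{\Cal M}
\topmatter
\title Normal and smooth linear orbit closures\endtitle
\endtopmatter
\document

\heading \S 0. Introduction \endheading

Linear changes of coordinates act on the projective space of
hypersurfaces of degree $d$ in $\P^n$. For $n=1$ this is the action of
$\PGL(2)$ on the space $\P^d$ of $d$-tuples of points on a line.
Aluffi and Faber proved that, up to replacing a form by a power of it,
only four 3-dimensional orbits of $d$-tuples have smooth closure: those
of the vertices of the triangle, the tetrahedron, the octahedron and
the icosahedron (\cite{Aluffi-Faber 1}, Proposition 4.2). In this note
we extend their theorem in three directions.
\roster
\item We replace `smooth' by `normal' (\S 1). {\sl A 3-dimensional
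orbit of $d$-tuples has normal closure if and only if the $d$-tuple is
a multiple of the vertex set of a regular polygon or of a Platonic
solid.}
\item We pass from $\P^1$ to every $\P^n$ (\S 3). {\sl For $n\ge2$, the
orbit closure of a form is smooth if and only if the form is a power of
a linear form or of a non-degenerate quadratic form.\/} More generally,
the only smooth invariant subvarieties of the space of hypersurfaces
are the varieties of all $r$-th powers, for $r$ dividing $d$.
\item For $n=1$ we drop the requirement that there be a dense orbit
(\S\S 4, 5). {\sl Up to powers, the smooth invariant subvarieties of
$\P^d$ of dimension at most 10 are $\P^d$, the invariant quadric, the
octahedral and icosahedral threefolds, and two fivefolds in
$\P^{10}$.\/} No others occur in any dimension if $d$ is a prime power,
or if the variety (after extracting roots) is cut out by quadrics.
\endroster
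The first two classifications are complete. We expect the list in (3)
to be complete without any restriction, but we have not proved this.

The four threefolds go back to \cite{Enriques-Fano} and
\cite{Mukai-Umemura}; see \cite{Ottaviani} for a recent account. Later
work on linear orbits has dealt mostly with their degrees
(\cite{Aluffi-Faber 2}, \cite{Deopurkar-Patel-Tseng}). As for
singularities, \cite{Aluffi-Faber 1} also decides smoothness in
codimension one, which is necessary for normality but turns out not to
be sufficient. Normality is classical for the polygons, whose orbit
closures are the secant varieties of the rational normal curves, and it
has been studied for particular forms in more variables (\cite{Kumar},
\cite{H\"uttenhain}). Abstract normal embeddings of
$\PGL(2)/\Gamma$ are the subject of the theory begun in
\cite{Luna-Vust}. As abstract varieties our two fivefolds are
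familiar: one is a linear section of the spinor tenfold, and the other
is the adjoint variety of $G_2$.

The idea is to work at the $d$-fold point, which lies on every
invariant subvariety. There an orbit closure has a transversal slice
whose normalization is given by a ring of logarithmic differentials,
and this settles normality. On a smooth invariant subvariety the
tangent weights of a torus at the $d$-fold point are forced, and
localization carries this information to the other fixed points. This
use of localization is standard for circle actions with few fixed
points (\cite{Hattori}, \cite{Tolman}).

As a sample, here is why there are four threefolds. On a smooth
invariant threefold whose general member is reduced, the weights at
$x^d$ are $1,2,3$ and those at $y^d$ are $-1,-2,-3$. We will see in
\S 2 that the sum of the weights at a fixed point $x^{d-r}y^r$ is an
affine function of $r$. At $x^{d-1}y$ it is therefore $6-12/d$, and
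this is an integer only for $d=3,4,6,12$.

\heading \S 1. Normal orbit closures. \endheading

The ground field is $\C$. An {\sl invariant subvariety\/} is a
non-empty closed subset stable under the group, with its reduced
structure.

Let $U\subset\P^d$ be the affine chart of the forms
$\prod_{j=1}^d(x+u_jy)$, and put
$$p_k=\sum_j u_j^k,\qquad c_k=\frac1d\sum_j\Bigl(u_j-\frac{p_1}d\Bigr)^k.$$
Both $(p_1,\dots,p_d)$ and $(p_1,c_2,\dots,c_d)$ are coordinates on
$U$. The substitution $x\mapsto x+ay$ adds $a$ to every $u_j$, and
$y\mapsto\lambda y$ multiplies every $u_j$ by $\lambda$. So for an
invariant subvariety $X$ we have
$$X\cap U=\Bbb A^1\times\operatorname{Spec}R,$$
where the graded ring $R$ is generated by $c_2,\dots,c_d$, with
$\deg c_k=k$. The translates of $U$ cover $\P^d$. Hence $X$ is normal
if and only if $R$ is, and letting $\lambda\to0$ shows that $X$
contains $x^d$.

Now let $X$ be the orbit closure of $f=l_1\cdots l_d$, where the $l_j$
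are linear forms with $s\ge3$ distinct zeros. Let $D$ be the reduced
divisor of these zeros, and $\Gamma\subset\PGL(2)$ the (finite)
stabilizer of the $d$-tuple. Consider the normal graded ring
$$A=\bigoplus_{k\ge0}H^0\bigl(\P^1,\Omega^1(D)^{\otimes k}\bigr)$$
and its elements
$\omega_j=\operatorname{dlog}l_j-\frac1d\operatorname{dlog}f$ of degree
one.

\proclaim{Lemma 1.1} Setting $c_k=\frac1d\sum_j\omega_j^k$ identifies
$R$ with a subring of $A^\Gamma$, and $A^\Gamma$ is the normalization
of $R$.\endproclaim

\demo{Proof} View an element of $\PGL(2)$ as a basis $(v,w)$ of $\C^2$
up to a scalar. If $f(v)\ne0$, the translate $f(xv+yw)$ lies in $U$ and
has $u_j=l_j(w)/l_j(v)$. Thus $u_j-p_1/d=\omega_j(\tau)$, where $\tau$
is the tangent vector to $\P^1$ at $[v]$ defined by $w$. Each non-zero
tangent vector at a point outside $D$ comes from exactly one element of
$\PGL(2)$ with $p_1=0$. So the functions $\frac1d\sum\omega_j^k$ map
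the space of these vectors dominantly to $\operatorname{Spec}R$, and
the fibers are the $\Gamma$-orbits. Since $\Omega^1(D)$ has degree
$s-2>0$, the fraction field of $A$ is the function field of the tangent
bundle. Therefore $R\subset A^\Gamma$, and the two rings have the same
fraction field.

The $\omega_j$ span $A_1$, which generates $A$, and they are the roots
of the monic polynomial $\prod(T-\omega_j)\in R[T]$. So $A$ is integral
over $R$.\qed\enddemo

\proclaim{Proposition 1.2} The orbit closure of a binary form is normal
if and only if the form is equivalent to a power of one of the
following:
\roster
\item $x^s+y^s$, $s\ge1$ (the regular polygons);
\item $x^4+xy^3$, \ $x^5y-xy^5$, \ $x^{11}y+11x^6y^6-xy^{11}$ (the
tetrahedron, the octahedron, the icosahedron);
\item $x^8+14x^4y^4+y^8$ (the cube);
\item $x^{20}-228x^{15}y^5+494x^{10}y^{10}+228x^5y^{15}+y^{20}$ (the
dodecahedron).
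\endroster
In the 3-dimensional cases, let $b$ be the number of sides of a face
($b=s$ for a polygon). Then $\operatorname{Spec}R$ is the cone over the
rational normal curve of degree $b-2$.\endproclaim

\demo{Proof} For $s=1$ we have $R=\C$. For $s=2$, each $c_k$ is a
constant times $\tau^k$, where $\tau$ is the difference of the two
values of the $u_j$. One finds $R=\C[\tau^2]$ if the two multiplicities
are equal, and $R=\C[\tau^2,\tau^3]$ otherwise. So assume $s\ge3$.

Suppose that $D$ consists of $\delta$ orbits of $\Gamma$. Let
$e_1,\dots,e_h$ be the ramification indices of $\P^1\to\P^1/\Gamma$
over the branch points that are not in the image of $D$. The elements
of $A^\Gamma_k$ are the pull-backs of the $k$-differentials on
$\P^1/\Gamma\cong\P^1$ that have poles of order $\le k$ on the image of
$D$, of order $\le k(1-1/e_i)$ at these branch points, and no other
poles. Hence
$$\dim A^\Gamma_k=\max\Bigl(0,\ 1+k(\delta-2)+
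\sum_i\lfloor k(1-1/e_i)\rfloor\Bigr).\tag1$$

Assume $R=A^\Gamma$. Since $R_1=0$, we get $\delta=1$; in particular
all points of the $d$-tuple have the same multiplicity. Since
$\dim R_2\le1$, we get $h\le2$. By Riemann--Hurwitz,
$-1+\sum(1-1/e_i)=(s-2)/|\Gamma|>0$, so $h=2$ and, say, $e_2=b\ge3$.
Since $\dim R_3\le1$, we get $e_1=2$. A Galois cover of $\P^1$ branched
over two points has equal indices there, so the image of $D$ is a third
branch point, of some index $c\ge2$. By the classification of finite
subgroups of $\PGL(2)$, either $c=2$ and $D$ is a regular $b$-gon, or
$(b,c)$ is one of $(3,3)$, $(3,4)$, $(3,5)$, $(4,3)$, $(5,3)$. In the
latter cases $D$ is the vertex set of the Platonic solid in which $c$
faces with $b$ sides meet at each vertex.

Conversely, let $f$ be in the list; passing to a power does not change
the $c_k$. Let $\Gamma$ now denote the rotation group of the figure. It
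stabilizes $f$, so $R\subset A^\Gamma$. Choose a coordinate $z$ on
$\P^1/\Gamma$ with the values $0$, $1$, $\infty$ at the centers of the
faces, the midpoints of the edges, and the vertices. By (1), the
differentials
$$\theta_{k,j}=z^{j-k}(z-1)^{-j}\,dz^k,\qquad 2j\le k\le bj,$$
form a basis of $A^\Gamma$. They multiply by adding indices. So
$A^\Gamma$ is generated by $\theta_{2,1},\dots,\theta_{b,1}$, and it is
the ring of the cone in the statement. It remains to show that these
generators lie in $R$.

Choose an affine coordinate $t$ on $\P^1$ that vanishes at the center
of a face, and in which the rotations of that face are linear. At $t=0$
the differential $\theta_{k,j}$ vanishes to order $bj-k$. The form $f$
becomes a polynomial in $t^b$ with $f(0)\ne0$; let $t^N$ be its first
non-constant term. Then $\varphi=f'/f$ vanishes to order $N-1$. We have
$$\sum_j(l_j'/l_j)^k=\frac{(-1)^{k-1}}{(k-1)!}\,\varphi^{(k-1)},$$
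and this differs from $\sum_j(\omega_j/dt)^k$ by a multiple of
$\varphi$. So $c_k$ vanishes to order exactly $N-k$ for $2\le k\le b$.
As $A^\Gamma_2$ is spanned by $\theta_{2,1}$, the case $k=2$ gives
$N=b$. Hence $\theta_{k,1}$ occurs in $c_k$ with a non-zero
coefficient. The other $\theta_{k,j}$ are products of generators of
lower degree, so $\theta_{k,1}\in R$ by induction on $k$.\qed\enddemo

The cone is smooth exactly when the faces are triangles, and this
recovers the theorem of Aluffi and Faber. On the other hand, the orbit
closures of the 12 edge midpoints of the cube and of the 30 edge
midpoints of the dodecahedron are smooth in codimension one
(\cite{Aluffi-Faber 1}, Proposition 4.3). They are not normal, and
therefore not Cohen--Macaulay.

\heading \S 2. The weights of a smooth invariant subvariety. \endheading

Let $X\subset\P^d$ be a smooth invariant subvariety. All its components
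contain $x^d$, so it is irreducible; let $m$ be its dimension. The
fixed points in $X$ of the torus $y\mapsto\lambda y$ are monomials
$$P_i=x^{d-r_i}y^{r_i},\qquad 0=r_0<r_1<\dots<r_N=d.$$
Letting $\lambda\to0$ shows that the multiplicity of any point in any
member of $X$ is one of the $r_i$. The affine tangent space of $X$ at
$P_i$ is spanned by $P_i$ and by monomials $x^{d-r_i-w}y^{r_i+w}$,
where $w$ runs over a set $W_i$ of $m$ {\sl distinct\/} non-zero
integers. These are the weights at $P_i$.

We need the following case of the residue formula of \cite{Bott}. Let
$\Phi(r;w_1,\dots,w_m)$ be a homogeneous polynomial, symmetric in the
$w$'s. Then
$$\sum_i\frac{\Phi(r_i;W_i)}{\prod_{w\in W_i}w}=
\cases 0&\text{if }\deg\Phi<m,\\ \deg X&\text{if }\Phi=(-r)^m.\endcases
\tag2$$

\proclaim{Proposition 2.1}
\roster
\item We have $N=m$, $r_{m-i}=d-r_i$, $W_{m-i}=-W_i$ and
$W_0=\{1,\dots,m\}$. The set $W_i$ has exactly $i$ negative elements.
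It contains $-1$ if $i>0$, and $1$ if $i<m$.
\item For every $i$,
$$\deg X\cdot\prod_{w\in W_i}w=\prod_{j\ne i}(r_j-r_i),\qquad
\sum_{w\in W_i}w=m(m+1)\Bigl(\frac12-\frac{r_i}d\Bigr).$$
\item Every member of $X$ is an $r_1$-th power.
\endroster\endproclaim

The equality $N=m$ is also a special case of the product formula of
\cite{Akyildiz-Carrell}.

\demo{Proof} Exchanging $x$ and $y$ gives the symmetries. The tangent
space at $x^d$ is stable under $y\mapsto y+ax$, which forces
$W_0=\{1,\dots,m\}$. The tangent space to the orbit of $P_i$ supplies
the weight $-1$ if $r_i>0$, and the weight $1$ if $r_i<d$. Applying (2)
to the elementary symmetric functions of the weights gives
$$\sum_{i=0}^N\ \prod_{w\in W_i}\Bigl(1+\frac1w\Bigr)=N+1.$$
The term with $i=0$ is $m+1$ and the others vanish, so $N=m$.

Let $Z_i$ be the set of members of $X$ divisible by $y^{r_i}$. As a
set, $Z_{i+1}$ is a hyperplane section of $Z_i$. Since $Z_0=X$ and
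$Z_m$ is a point, $\dim Z_i=m-i$. Now $Z_i\setminus Z_{i+1}$ consists
of the points that tend to $P_i$ as $\lambda\to0$. By
\cite{Bia\l ynicki-Birula}, its dimension is the number of positive
weights at $P_i$. This proves the first part.

Taking $\Phi=1,-r,\dots,(-r)^m$ in (2) gives a Vandermonde system for
the $m+1$ numbers $1/\prod_{W_i}w$, and its solution is the product
formula. Next take $\Phi=r^k\sum w$ for $k\le m-2$. The resulting
equations say that the polynomial of degree $\le m$ with the value
$\sum_{W_i}w$ at each $r_i$ has degree $\le1$. Its values at $0$ and
$d$ are $\pm m(m+1)/2$, which gives the sum formula.

If $m\ge2$, the members of $X$ having a point of multiplicity $\ge r_2$
are swept out by a one-parameter family of translates of $Z_2$. So they
form a subset of dimension $<m$. Thus (also for $m=1$) all points of
the general member of $X$ have multiplicity $r_1$. The set of $r_1$-th
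powers is closed, and the last part follows.\qed\enddemo

In any number of variables the map $g\mapsto g^r$ is injective on
projective space and has injective differential, so it is an embedding
(cf\. \cite{Aluffi-Faber 1}, Lemma 4.1). Therefore $X$ is the image
under such a map of a smooth invariant subvariety with $r_1=1$. We call
$X$ {\sl primitive\/} if $r_1=1$. In that case the sum formula shows
that
$$\iota=\frac{m(m+1)}d\quad\text{is an integer.}\tag3$$

\proclaim{Lemma 2.2} The ring $R$ of $X$ is the polynomial ring
$\C[c_2,\dots,c_m]$. The subvariety $X\subset\P^d$ is determined by the
expression of $c_{m+1}$ in this ring.\endproclaim

\demo{Proof} Since $W_0=\{1,\dots,m\}$, the functions $p_1,\dots,p_m$
give a basis of the cotangent space at $x^d$. By the graded Nakayama
lemma they generate the coordinate ring of $X\cap U$, and they are
independent because $\dim X=m$. The expression of $c_{m+1}$ gives
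$p_{m+1}$ as a polynomial in $p_1,\dots,p_m$. The vector field of
$y\mapsto y+ax$ is tangent to $X$ and sends $p_k$ to $-kp_{k+1}$.
Applying it repeatedly expresses all the other $p_k$.\qed\enddemo

\heading \S 3. Smooth orbit closures of hypersurfaces. \endheading

With a third variable at our disposal, the weights at $P_1$ are forced
as well.

\proclaim{Proposition 3.1} Let $n\ge2$. The smooth
$\PGL(n+1)$-invariant subvarieties of the space of hypersurfaces of
degree $d$ in $\P^n$ are the varieties
$$\{\,g^r:\ \deg g=m\,\},\qquad mr=d.$$\endproclaim

\demo{Proof} We have seen that these varieties are smooth. Let $X$ be
any smooth invariant subvariety. As in \S 1, each of its components
contains $x_0^d$, so $X$ is irreducible. Its affine tangent space at
$x_0^d$ is spanned by monomials, and is stable under the operators
$x_j\,\partial/\partial x_i$ with $i\ge1$. So it consists of all the
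multiples of $x_0^{d-m}$, for some $m\ge1$, and
$\dim X=\binom{n+m}m-1$.

Let $H$ be the torus scaling $x_2,\dots,x_n$, and let $X'$ be the set
of members of $X$ that involve only $x_0,x_1$. This is a union of
components of the fixed locus $X^H$. It is therefore a smooth invariant
subvariety of $\P^d$, and its tangent space at $x_0^d$ shows that it
has dimension $m$. Apply \S 2 to $X'$, and write $r=r_1$, so that
$P_1=x_0^{d-r}x_1^r$. For $0\le k\le m$ put
$$J_k=\{\,j:\ x_0^{d-j-k}x_1^jx_2^k\text{ is tangent to $X$ at }P_1\,\}.$$
The multiplicity of a character of $H$ in the affine tangent spaces of
$X$ is constant along the connected variety $X'$. Comparing $P_1$ with
$x_0^d$, we find that $J_k$ has $m-k+1$ elements.

The substitutions $x_2\mapsto x_2+ax_0+bx_1$ fix $P_1$, so
$$J_{k-1}\supset J_k\cup(J_k+1).$$
Starting from $J_m$, we see that $J_0$ consists of $m+1$ consecutive
integers. But $J_0=r+(W_1\cup\{0\})$, and $W_1$ has exactly one
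negative element. Hence $W_1=\{-1,1,\dots,m-1\}$, and the sum formula
of Proposition 2.1 gives $d=mr$.

Finally, take $f\in X$, and choose coordinates in which
$x_2=\dots=x_n=0$ is a general line. The restriction of $f$ to this
line is a limit of $H$-translates of $f$. So it lies in $X'$, and it is
an $r$-th power by Proposition 2.1. It follows that $r$ divides the
multiplicity of every irreducible factor of $f$. Thus $X$ is contained
in the variety of $r$-th powers, and the two have the same
dimension.\qed\enddemo

\proclaim{Proposition 3.2} Let $n\ge2$. The orbit closure of a form of
degree $d$ on $\P^n$ is smooth if and only if the form is $l^d$ with
$l$ linear, or $Q^{d/2}$ with $Q$ a non-degenerate quadratic
form.\endproclaim

\demo{Proof} By Proposition 3.1, we must find the forms $g$ whose orbit
is dense in the space of all hypersurfaces of the same degree $m$. For
$m\le2$ these are the linear forms and the non-degenerate quadratic
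forms. For $m\ge3$ there are none, because
$\binom{n+3}3>(n+1)^2$ when $n\ge2$.\qed\enddemo

\heading \S 4. Two fivefolds in $\P^{10}$. \endheading

We return to the line. Write $S^d$ for the $\SL(2)$-module of binary
forms of degree $d$, and $B\subset\SL(2)$ for the Borel subgroup fixing
the point $x^d$. The octahedral threefold is classically obtained by
cutting the Grassmannian in $\P(\Lambda^2S^4)=\P(S^6\oplus S^2)$ with
$\P(S^6)$. The first construction below imitates this.

\proclaim{Proposition 4.1} There are two smooth primitive invariant
fivefolds in $\P^{10}$:
\roster
\item a linear section $X_{12}$ of the spinor tenfold, of degree 12;
\item an isomorphic projection $X_{18}$ of the adjoint variety of
$G_2$, of degree 18.
\endroster\endproclaim

\demo{Proof} We first recall some standard facts (see
\cite{Kuznetsov}). Let $V$ be a non-degenerate quadratic space of
dimension 10, with half-spin modules $\Delta_+$ and
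$\Delta_-=\Delta_+^*$. The variety $\Sigma\subset\P(\Delta_+)$ of pure
spinors is smooth, of dimension 10 and degree 12. For a pure spinor
$\sigma$, the kernel of the Clifford multiplication $V\to\Delta_-$,
$v\mapsto v\cdot\sigma$, is an isotropic subspace $L$ of dimension 5.
Its image $V\cdot\sigma$ is the conormal space of $\Sigma$ at $\sigma$.

Take $V=S^8\oplus S^0$, and lift the action of $\SL(2)$ to the spin
group. Its weights on $\Delta_\pm$ are $\pm4\pm3\pm2\pm1$, so
$\Delta_\pm\cong S^{10}\oplus S^4$. Put
$X_{12}=\Sigma\cap\P(S^{10})$. The vector $\sigma=x^{10}$ is a weight
vector for a maximal torus of the spin group, so it is pure.

We claim that the intersection is transversal at $\sigma$. This means
that $V\cdot\sigma$ meets the annihilator $S^4\subset\Delta_-$ of
$S^{10}\subset\Delta_+$ only in $0$. The space $L$ is $B$-stable, and
it is too large to be an isotropic subspace of $S^8$. So $L\cap S^8$ is
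spanned by the vectors of weights $8,6,4,2$, and
$V/L=S^8/(L\cap S^8)$ has a single $B$-stable line, of weight $0$. The
only $B$-stable line in $V\cdot\sigma$ therefore has weight 10. A
non-zero $B$-stable subspace of $S^4$ contains a $B$-stable line of
weight 4, so the claim follows.

The locus where the intersection is not transversal is closed and
invariant, and it does not contain $x^{10}$. Hence it is empty, and
$X_{12}$ is smooth of dimension 5 and degree 12. It is primitive,
because its degree is divisible by $r_1^5$.

Now let $\frak g$ be the Lie algebra of $G_2$. Under the principal
$\SL(2)$ we have $\frak g=S^{10}\oplus S^2$ (\cite{Kostant}). The two
highest weight vectors are the vector $e_\theta$ of the highest root
and the sum $e$ of two simple root vectors. The adjoint variety
$Y\subset\P(\frak g)$ is the $G_2$-orbit of $[e_\theta]$; it is a
smooth projective fivefold. It does not contain the regular nilpotent
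$[e]$, so it is disjoint from $\P(S^2)$. The projection
$\pi\colon Y\to\P(S^{10})$ is thus a finite morphism.

The fiber of $\pi$ over $x^{10}$ consists of $B$-fixed points, so it is
supported at $[e_\theta]$. The kernel of the differential there is
$[\frak g,e_\theta]\cap S^2$. This space is $B$-stable, so it is zero
unless it contains $e$. But $[\frak g,e_\theta]$ is spanned by the
coroot of $\theta$ and the root vectors $e_\beta$ with
$(\beta,\theta)>0$, while the short simple root is orthogonal to
$\theta$. So the fiber is one reduced point. The locus over which the
fibers have length $>1$ is closed and invariant, hence empty, and $\pi$
is an embedding.

Put $X_{18}=\pi(Y)$. Its six fixed points come from the long roots,
which have heights $\pm1,\pm4,\pm5$. So the $r_i$ are $0,1,4,6,9,10$,
and the degree is 18 by Proposition 2.1.\qed\enddemo

\heading \S 5. Smooth invariant subvarieties of $\P^d$. \endheading

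By \S 2 it is enough to consider primitive subvarieties.

\proclaim{Proposition 5.1} Let $X\subset\P^d$ be a smooth primitive
invariant subvariety of dimension $m$. Assume that $m\le10$, or that
$d$ is a prime power, or that $X$ is cut out scheme-theoretically by
quadrics. Then $X$ is one of the following:
\roster
\item $\P^d$;
\item the invariant quadric hypersurface, for even $d\ge4$;
\item the orbit closure of the octahedron in $\P^6$, or of the
icosahedron in $\P^{12}$;
\item $X_{12}$ or $X_{18}$ in $\P^{10}$.
\endroster\endproclaim

\demo{Proof} Write $f=\sum\binom dja_jx^{d-j}y^j$, and give $a_j$ the
weight $j$. Suppose $d=m+1$. Then $X$ is defined by an invariant of
some degree $e$, which has weight $ed/2$. By smoothness at $x^d$ it
contains the monomial $a_0^{e-1}a_d$, so $e=2$. A quadratic invariant
exists only for even $d$, and is then unique and non-degenerate.

So assume $d\ge m+2$. By (3), $d$ divides the product of the coprime
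numbers $m$ and $m+1$. Hence $d$ is not a prime power.\vskip 6pt

{\sl The possible pairs $(m,d)$ with $m\le10$.\/} If $m$ is even then
$r_{m/2}=d/2$, so $d$ is even, and $m\ne2$. This leaves the following
cases:
$$\matrix
m=3: & d=6,12 &\qquad& m=7: & d=14,28,56\\
m=4: & d=10,20 && m=8: & d=12,18,24,36,72\\
m=5: & d=10,15,30 && m=9: & d=15,18,30,45,90\\
m=6: & d=14,42 && m=10: & d=22,110.
\endmatrix$$
We show that $(5,10)$ is the only one that can occur with $m\ge4$.

Let $\ell>m$ be a prime, so that $\ell^2>d$. Divide the set
$\M=\{r_0,\dots,r_m\}$ into classes modulo $\ell$. By the product
formula, the class of $r_i$ has
$$1+v_\ell(\deg X)+\sum_{w\in W_i}v_\ell(w)$$
elements, where $v_\ell$ is the $\ell$-adic valuation. No element of
$W_0$ is divisible by $\ell$. The $m-1$ positive elements of $W_1$ are
distinct and add up to $m(m+1)/2-\iota+1$, so they are at most
$2m-\iota$. We conclude:
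\block
{\sl No class is smaller than the class of $0$. If $\ell>2m-\iota$, the
classes of $0$ and $1$ have the same size.}
\endblock
Recall also that $\M$ is symmetric under $r\mapsto d-r$, and contains
$d/2$ exactly when $m$ is even.

If $\ell=d-1$ is prime, the class of $0$ has two elements, while $r_2$
is alone in its class. This excludes all cases with $m\ge4$ except
$(5,10)$ and the following ones.
\roster
\item"(a)" $(4,10)$ and $(10,22)$. Take $\ell=d/2$. The class of $0$
has three elements, and the class of $1$ has at most two.
\item"(b)" $(5,15)$, $(9,15)$ and $(9,45)$. Take $\ell=d-2$, which is
larger than $2m-\iota$. Since $1\equiv d-1$, all classes have at least
two elements. So $\M\subset\{0,1,2,d-2,d-1,d\}$, and $m=5$. But then
$\deg X=2\cdot13\cdot14\cdot15/5!$ is not an integer.
\item"(c)" $(7,28)$. Take $\ell=13$. The class of $1$ is $\{1,27\}$, so
the classes of $0$ and $28$ also have two elements. The remaining two
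elements, $r$ and $28-r$, must form a fourth class. But $r\equiv28-r$
implies $r\equiv1$.
\item"(d)" $(8,36)$. For $\ell=17$ the class of $1$ is $\{1,18,35\}$.
So $17\in\M$, and hence $19\in\M$. For $\ell=19$ the class of $0$ now
has two elements, while $18$ is alone.
\item"(e)" $(7,56)$. Here $\M$ consists of $0,1,55,56$ and of four
`middle' elements $a$, $56-a$, $b$, $56-b$.
\endroster
Cases (a)--(d) are thus impossible. In case (e) we claim first that
$$a\equiv b\quad\text{or}\quad a+b\equiv1\pmod{11}.\tag4$$
Suppose not. Modulo 11 every class has at least two elements, because
$0\equiv55$. So each of $a,b$ is congruent to $0$, $1$ or $6$, and
exactly one of them to $6$. Then the class of $0$ has three elements
and that of $6$ has two, a contradiction. Note that (4) is unchanged if
$a$ is replaced by $56-a$, or $b$ by $56-b$.

Next suppose that a middle element is congruent to $0$ or $1$ modulo a
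prime $\ell\ge17$. The classes of $0,1,55,56$ are distinct and have the
same size, so each contains one middle element. We may then write
$a=\ell i$ and $b=\ell j+1$, with $1\le i,j\le3$. By (4) we have
$\ell(i-j)\equiv1\pmod{11}$, and the only solutions are
$(\ell,a,b)=(17,51,18)$ and $(23,46,24)$. In the first, $56-b$ is
divisible by 19. In the second, $56-b\equiv1\pmod{31}$. Both are
impossible, since there is no solution with $\ell=19$ or $\ell=31$.

So for every middle element $r$, all prime factors of $r(r-1)$ are at
most 13. Taking $a,b<28$, this leaves $a,b\in\{6,7,11,16\}$, and (4)
gives $\{a,b\}=\{7,16\}$. But then
$\deg X=7\cdot16\cdot40\cdot49\cdot55\cdot56/7!$ is not an integer.
This excludes (e).\vskip 6pt

{\sl Uniqueness.\/} For $m=3$, Lemma 2.2 says that $X$ is determined by
a relation $c_4=\gamma c_2^2$. The constant $\gamma$ is fixed by the
fact that $X$ contains $x^{d-1}(x+y)$, where $c_2\ne0$. So for $d=6$
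and $d=12$ there is only the smooth orbit closure of Proposition 1.2.

For $(m,d)=(5,10)$ we have $\deg X=3r_2(10-r_2)/4$. So either $r_2=2$
and $\deg X=12$, or $r_2=4$ and $\deg X=18$. The positive elements of
$W_1$ have sum 13, and product 42 or 60 respectively. Hence $W_1$ is
$\{-1,1,2,3,7\}$ or $\{-1,1,3,4,5\}$. By Proposition 4.1, it is enough
to show that two such varieties of the same degree coincide. Let
$$\Psi=\alpha c_2c_4+\beta c_3^2+\gamma c_2^3$$
be the difference of their expressions for $c_6$. At the point
$x^{10-r}(x+y)^r$, with $\rho=r(10-r)/100$, we have
$$c_2=\rho,\qquad c_3^2=\rho^2(1-4\rho),\qquad c_4=\rho(1-3\rho).$$
Since $\Psi$ vanishes for $r=1$ and for $r=r_2$, we get
$\beta=\gamma=-\alpha$. That is,
$$\Psi=10^{-3}\alpha\,\det(p_{i+j})_{0\le i,j\le2}.$$
At $x^9(x+y)$ this matrix has rank 2 and kernel $(0,1,-1)$. So the
differential of its determinant is a non-zero multiple of
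$dp_2-2dp_3+dp_4$. Because $3\in W_1$, the vector $x^6(x+y)^4$ is
tangent to both varieties at this point, and $d\Psi$ must vanish on it.
Along this vector, the derivative of
$$\log f(1,t)=\text{const}+\sum_k(-1)^{k-1}p_kt^k/k$$
is $(1+t)^3$. Thus $(dp_2,dp_3,dp_4)=(-6,3,0)$, and
$dp_2-2dp_3+dp_4=-12\ne0$. Therefore $\alpha=0$, and the two varieties
coincide by Lemma 2.2.\vskip 6pt

{\sl Varieties cut out by quadrics.\/} We may assume $m\ge5$, and must
show that $(m,d)=(5,10)$. By Lemma 2.2, the ideal of $X$ has no
non-zero element of weight $\le m$. It does contain a quadric of weight
$m+1$ involving $a_0a_{m+1}$, because $da_{m+1}$ is conormal to $X$ at
$x^d$. Being of least weight, this quadric is the leading coefficient
of a quadratic covariant. By the Clebsch--Gordan formula, $m+1=2k$ is
even and the covariant is the transvectant
$$(f,f)_{2k}=\sum_{j=0}^{2k}(-1)^j\binom{2k}jf_jf_{2k-j},\qquad
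f_j=\sum_i\binom Ei a_{j+i}t^i,$$
where $E=d-2k\ge1$. All its coefficients vanish on $X$.

Evaluate the leading coefficient at $x^{d-r}(x+y)^r$, where
$p_1=p_2=\dots=r$. We obtain a polynomial in $r$ of degree $\le2k$,
with non-zero linear term. It vanishes at the $2k$ numbers $r_i$, so it
has no other roots. It also vanishes at $r=0,\dots,k-1$, since then
$a_j=0$ for $j\ge k$. Thus $r_i=i$ for $i<k$.

For $i<k$, the differential at $P_i$ of a quadric of weight $\ge2k$
involves only the $da_j$ with $j\ge2k-i$. So $W_i$ contains all
non-zero integers from $-i$ to $2k-2i-1$. In particular
$$W_1=\{-1,1,\dots,m-2,v\},\qquad v=2m-\iota,$$
by the sum formula. Using the symmetry, we also see that $-2\in W_i$
unless $i$ is $0$, $1$ or $k$. Put $\kappa=m+1-\iota$. We have
$\iota<m$, and $m-1$ does not divide $m(m+1)$, so $\kappa\ge3$.

Since $W_i$ has $i$ negative elements, the holomorphic Lefschetz
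formula for the $\chi_y$-genus (\cite{Kosniowski}) reads
$$\sum_{i=0}^m\ \prod_{w\in W_i}\frac{1-zq^w}{1-q^w}=\sum_{i=0}^mz^i.$$
Set $z=q^2$. Only the terms with $i=0,1,k$ survive, and the first two
are known. Solving for the third gives
$$\prod_{w\in W_k}\frac{1-q^{w+2}}{1-q^w}=
-q^m\,\frac{(1-q^m)(1-q^\kappa)}{(1-q)(1-q^v)}.$$
As $W_k=-W_{k-1}$, the left hand side equals
$$-q^m\,\frac{(1-q^k)(1-q^{k+1})}{(1-q)(1-q^2)}
\prod_{b\in W_{k-1},\ b>1}\frac{1-q^{b-2}}{1-q^b}.$$
Cancel $-q^m$ and reduce modulo $q^3$. We find
$\prod_b(1-q^{b-2})\equiv1-q^2$, and therefore $4\in W_{k-1}$.

This means that $x^{d-k-3}y^{k+3}$ is tangent to $X$ at $P_{k-1}$. So
the coefficient of $a_{k-1}a_{k+3}t^2$ in $(f,f)_{2k}$ is zero:
$$\binom E2\left(\binom{2k}{k-1}+\binom{2k}{k-3}\right)=
E^2\binom{2k}{k-2}.$$
This simplifies to $E(7-k)=k^2+k+4$. Hence $(m,d)$ is one of
$$(5,10),\quad(7,16),\quad(9,27),\quad(11,58),$$
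and only the first of these satisfies (3).\qed\enddemo

The degrees $10$, $16$, $27$, $58$ are those of the largest summands,
under the principal $\SL(2)$, of the representations of dimensions 16,
27, 56, 248 of the groups $D_5$, $E_6$, $E_7$, $E_8$. So the
octahedral threefold and $X_{12}$ seem to begin a series, which
condition (3) cuts short.

We do not know whether Proposition 5.1 holds without its three
alternative hypotheses. A further primitive example would have
dimension $m\ge11$, would lie in $\P^d$ for a divisor $d\ge m+2$ of
$m(m+1)$, and would not be cut out by quadrics.

\Refs
\widestnumber\key{Deopurkar-Patel-Tseng}

\ref\key Akyildiz-Carrell\by E. Akyildiz, J. B. Carrell
\paper A generalization of the Kostant--Macdonald identity
\jour Proc. Nat. Acad. Sci. USA\vol86\yr1989\pages3934--3937\endref

\ref\key Aluffi-Faber 1\by P. Aluffi, C. Faber
\paper Linear orbits of $d$-tuples of points in $\P^1$
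\jour J. reine angew. Math.\vol445\yr1993\pages205--220\endref

\ref\key Aluffi-Faber 2\by P. Aluffi, C. Faber
\paper Linear orbits of arbitrary plane curves
\jour Michigan Math. J.\vol48\yr2000\pages1--37\endref

\ref\key Bia\l ynicki-Birula\by A. Bia\l ynicki-Birula
\paper Some theorems on actions of algebraic groups
\jour Ann. of Math.\vol98\yr1973\pages480--497\endref

\ref\key Bott\by R. Bott
\paper A residue formula for holomorphic vector-fields
\jour J. Differential Geom.\vol1\yr1967\pages311--330\endref

\ref\key Deopurkar-Patel-Tseng\by A. Deopurkar, A. Patel, D. Tseng
\paper A universal formula for counting cubic surfaces
\paperinfo arXiv:2109.12672\endref

\ref\key Enriques-Fano\by F. Enriques, G. Fano
\paper Sui gruppi continui di trasformazioni cremoniane dello spazio
\jour Ann. Mat. Pura Appl.\vol26\yr1897\endref

\ref\key Hattori\by A. Hattori
\paper $S^1$-actions on unitary manifolds and quasi-ample line bundles
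\jour J. Fac. Sci. Univ. Tokyo\vol31\yr1985\pages433--486\endref

\ref\key H\"uttenhain\by J. H\"uttenhain
\paper A note on normalizations of orbit closures
\paperinfo arXiv:1512.04352\endref

\ref\key Kosniowski\by C. Kosniowski
\paper Applications of the holomorphic Lefschetz formula
\jour Bull. London Math. Soc.\vol2\yr1970\pages43--48\endref

\ref\key Kostant\by B. Kostant
\paper The principal three-dimensional subgroup and the Betti numbers
of a complex simple Lie group
\jour Amer. J. Math.\vol81\yr1959\pages973--1032\endref

\ref\key Kumar\by S. Kumar
\paper Geometry of orbits of permanents and determinants
\jour Comment. Math. Helv.\vol88\yr2013\pages759--788\endref

\ref\key Kuznetsov\by A. Kuznetsov
\paper On linear sections of the spinor tenfold, I
\paperinfo arXiv:1801.00037\endref

\ref\key Luna-Vust\by D. Luna, Th. Vust
\paper Plongements d'espaces homog\`enes
\jour Comment. Math. Helv.\vol58\yr1983\pages186--245\endref

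\ref\key Mukai-Umemura\by S. Mukai, H. Umemura
\paper Minimal rational threefolds
\jour Lecture Notes in Math.\vol1016\yr1983\pages490--518\endref

\ref\key Ottaviani\by G. Ottaviani
\paper Some classical invariants, from harmonic quadruples to triangle
groups
\paperinfo with an appendix by V. Galgano, arXiv:2603.03413\endref

\ref\key Tolman\by S. Tolman
\paper On a symplectic generalization of Petrie's conjecture
\jour Trans. Amer. Math. Soc.\vol362\yr2010\pages3963--3996\endref

\endRefs
\enddocument
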